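\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Optimal Delay for Copy-Based Shared Memory Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A distributed memory machine has $n$ processors and $n$ memory modules, and each module serves one request per step. The \emph{delay} of a shared memory simulation is the time that this machine takes to carry out one step of an $n$-processor PRAM. Czumaj, Meyer auf der Heide, and Stemann (1995) achieved delay $O(\log\log\log n\cdot\log^*n)$, and proved a lower bound of $\Omega(\log\log\log n/\log\log\log\log n)$ for a restricted class of ``topological'' simulations.

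We close this gap from both sides. We simulate a CRCW PRAM with delay $O(\log\log\log n)$ with high probability, using three copies of each memory cell. We then prove that delay $\Omega(\log\log\log n)$ is necessary for every randomized step-by-step simulation that treats stored values as indivisible. The lower bound allows any number of copies, any rule for placing and moving them, and unlimited control information, and it holds even for amortized delay.

The same proofs show that building a cuckoo hash table with large constant-size buckets takes $\Theta(\log\log\log n)$ time on an $n$-processor CRCW PRAM. No choice of hash functions brings this down to the $O(\log^*n)$ time that suffices for perfect hashing.
\end{abstract}

\section{Introduction}

A \emph{shared memory simulation} \cite{MV84} runs a PRAM, whose $n$ processors can access any $n$ memory cells at once, on a \emph{distributed memory machine} (DMM), whose memory is split into $n$ modules that each serve one request per step. Every processor of a DMM can reach every module directly. The \emph{delay} of a simulation, meaning the number of DMM steps per PRAM step, therefore measures the cost of memory contention alone.

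If cells are assigned to modules by one random hash function, the delay is $\Theta(\log n/\log\log n)$. Karp, Luby, and Meyer auf der Heide \cite{KLM96} reduced it to $O(\log\log n)$ by using several hash functions, in one of the first appearances of the power of two choices. Czumaj, Meyer auf der Heide, and Stemann \cite{CMS95,CMS00} gained another exponential factor and reached $O(\log\log\log n\cdot\log^*n)$.

The latter authors also proved a lower bound of $\Omega(\log\log\log n/\log\log\log\log n)$ for \emph{topological} simulations. Roughly speaking, these place copies by random hashing and resolve contention by exploring the resulting conflict graph. This leaves two questions, which to our knowledge have stayed open. What is the exact order of the best delay? And can a simulation that is not topological do much better, perhaps reaching the $O(\log^*n)$ time of parallel hashing and load balancing \cite{GMV91,BH91}?

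We answer both questions for \emph{copy-based} simulations, which may store, duplicate, and move the PRAM's values but do not encode them. This is the model of the classical lower bounds for deterministic simulation \cite{UW87,AHMP87,KU88}, and it contains all of the simulations above. We prove that the optimal delay in this model is
\[
\Theta(\log\log\log n).
\]
The upper bound (Theorem~\ref{thm:upper}) holds for every step with high probability, and supports concurrent reads and writes. The lower bound (Theorem~\ref{thm:delay}) holds on average over the steps, and uses only exclusive reads and writes.

As in the earlier work, simulations proceed step by step: the requests of one PRAM step are answered before those of the next are revealed. We make no claim about simulations that overlap different PRAM steps or that store coded combinations of values.

\paragraph{What makes a general lower bound hard?}
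Suppose that each cell has two copies in random modules, and view each request as an edge between its two modules. Serving the requests amounts to giving each edge to one endpoint so that no endpoint gets many. The graph is likely to contain a complete tree of large constant degree and depth $\Omega(\log\log n)$. Near the root, the two ends of an edge look alike until one has explored far enough to see the leaves. If the explored radius can only double in each step, this takes $\Omega(\log\log\log n)$ steps.

There are two obstacles to making this a general proof. First, processors need not communicate along the graph. They can broadcast, sample, estimate global statistics, and recruit idle processors to help with congested requests. These are exactly the tools behind the $O(\log^*n)$-time algorithms for related problems.

Second, the graph need not look random. A simulation can correlate the locations of the copies, confine them to nested blocks of modules, or rearrange them over time. Asymmetry is known to help in other allocation problems \cite{Voc03,LW11}, so we cannot assume that independent hashing is best.

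\paragraph{Part 1: A Faster Simulation.}
Section~\ref{sec:upper} gives the upper bound. We follow \cite{CMS00} in exploring neighborhoods of radius $O(\log\log n)$ by repeated doubling. A preliminary peeling phase leaves so few requests that processors need to be allocated only once, after which every doubling takes constant time. We then orient all remaining edges at once. Each vertex $u$ estimates its \emph{weight} $\sum_z4^{-\dist(u,z)}$, and each edge goes to its lighter endpoint. Estimates within a factor of two already give constant load, and such estimates take constant time to compute.

\paragraph{Part 2: The Lower Bound.}
Section~\ref{sec:lower} fixes an arbitrary placement of copies and plants a small forest of conflicting requests inside a random batch. The forest is built so that the planted batch is statistically close to a random one, and so that every \emph{disconnected} piece of it has far more natural look-alikes than the machine has processors.

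The state of one processor is sensitive to only a few sets of requests. Following Rossman's method for planted subgraphs \cite{Ros08}, we deduce that no processor is likely to depend on a disconnected piece of the forest. We then show that the diameter of the piece on which a processor depends can only about triple in a round, even when arbitrarily many processors compete to write to the same place. So the algorithm behaves locally on the forest, however it communicates, and a symmetry argument produces an overloaded module. Section~\ref{sec:delay} extends the bound to simulations that create and move copies over time.

\paragraph{Parallel Cuckoo Hashing.}
Assigning each request to one of its copies is the same task as building a bucketized cuckoo hash table \cite{PR04,DW07}. Section~\ref{sec:cuckoo} records the resulting tight bound on parallel construction time.

\paragraph{Related work.}
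Simulation by hashing was studied by Mehlhorn and Vishkin \cite{MV84} and by Karlin and Upfal \cite{KU88}. Upfal and Wigderson \cite{UW87} brought timestamped majorities into PRAM simulation, and Dietzfelbinger and Meyer auf der Heide \cite{DM93} combined them with hashing. Further contention-resolution protocols appear in \cite{MSS96,MPR98}. Our simulation uses this majority framework, the standard reduction from accessing two of three copies to accessing one of two \cite{MPR98,CMS00}, and the sparse access graphs of \cite{KLM96}.

The symmetry argument on trees goes back to the lower bounds of \cite{CMS95} and of Adler, Chakrabarti, Mitzenmacher, and Rasmussen \cite{ACMR98}, both of which restrict who may talk to whom. Lenzen and Wattenhofer \cite{LW11} allocate balls to bins in $O(\log^*n)$ rounds by letting unlucky balls try many new bins. A read request has no such option, because it must go to a module that already holds its value.

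Random restrictions were applied to PRAMs with unlimited local computation by Beame and H\aa stad \cite{BH89}. The comparison between sensitivity and the number of natural occurrences of a planted pattern is due to Rossman \cite{Ros08}. What we add is a way to plant trees in an arbitrary layout, and the passage from sensitivity to locality. A related passage from distributed to massively parallel lower bounds was given by Ghaffari, Kuhn, and Uitto \cite{GKU19}, for component-stable algorithms and under a hardness conjecture.

\section{Preliminaries}

\subsection{Definitions and Notation}

Logarithms are in base two, $n$ is a sufficiently large power of two, and
\[
\lambda=\log\log n.
\]
A statement holds \underline{with high probability} if, for any fixed $\kappa\in\mathbb N$, its failure probability can be made $O(n^{-\kappa})$ by adjusting the implied constants.

A \underline{DMM} has $n$ processors and $n$ modules, with words of $\Theta(\log n)$ bits. In one step, each processor performs $O(1)$ word operations, may draw a random word, and may ask one module to read or write a record of $O(1)$ words. A module that is contacted serves one arbitrary request. It sends a single reply, containing the name of the served processor and any data read, to all processors that contacted it.

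The simulated memory has addresses $[N]$. A \underline{batch} gives each processor at most one read or write request. Reads take effect before writes, and among concurrent writes to an address an arbitrary one succeeds. A \underline{simulation} receives a sequence of batches that is independent of its random bits. It sees each batch only after answering all reads of the previous one.

\begin{definition}
A simulation is \underline{copy-based} if it treats each written value as a token that can be stored, duplicated, sent, or discarded, but cannot be split, combined, or created. Each request and reply carries at most one token. A read is answered when its processor holds a copy of the token last written to that address.
\end{definition}

Allowing $O(1)$ tokens per message would change only constants. In the lower bound, messages may carry any amount of other information, and both processors and modules may perform unlimited computation.

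We call an Arbitrary CRCW PRAM algorithm \underline{compact} if it uses $O(n)$ processors and $O(n)$ shared cells. A DMM runs a compact algorithm with constant slowdown, by placing $O(1)$ cells in each module and serving them in turn.

\subsection{Tools from Prior Work}

The upper bound uses the following four results.

\begin{fact}[Perfect hashing \cite{BH91,GMV91}]\label{fact:perfect}
Given at most $n$ keys from a universe of size $n^{O(1)}$, possibly with repetitions, a compact algorithm computes an injection from the distinct keys into $[O(n)]$ in $O(\log^*n)$ time with high probability.
\end{fact}

\begin{fact}[Compaction \cite{GMV91,BH95}]\label{fact:compact}
Given $m$ and an array of length $n$ with at most $m$ marked items, a compact algorithm moves the marked items to distinct cells of an array of length $O(m)$ in $O(\log^*n)$ time with high probability.
\end{fact}

\begin{fact}[Approximate counting \cite{Ajt93,GZ95}]\label{fact:count}
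Given $m$ bits of which $Y$ are ones, a deterministic CRCW PRAM with $m^{O(1)}$ processors and cells computes a number in $[3Y/4,Y]$ in $O(1)$ time.
\end{fact}

\begin{fact}[Hash functions \cite{Sie04,Tho13}]\label{fact:hash}
For $N=n^{O(1)}$ and fixed $\kappa$, there is a random function $[N]\to[n]$ that is stored in $O(n)$ words and evaluated in $O(1)$ time. Conditioned on an event of probability $1-O(n^{-\kappa})$, its values are uniform and $n^{\Omega(1)}$-wise independent.
\end{fact}

The lower bound uses only the switching lemma. A \underline{$q$-restriction} independently leaves each Boolean variable free with probability $q$, and otherwise fixes it to a uniform bit.

\begin{fact}[Switching lemma \cite{Has86,Bea94}]\label{fact:switch}
There is an absolute constant $c_0\ge1$ with the following property. After a $q$-restriction, a DNF or CNF of width at most $w$ has decision-tree depth at least $d$ with probability at most $(c_0qw)^d$.
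\end{fact}

\subsection{The Allocation Problem and the Selection Machine}\label{sec:machine}

A \underline{$k$-choice layout} into $p$ bins consists of a set $X\subseteq[N]$ with $|X|\ge N/2$, together with arbitrary functions $h_1,\dots,h_k:X\to[p]$. In a \underline{random batch}, each processor $i\in[n]$ has a uniform address $x_i\in[N]$ and a uniform bit $b_i$, all independent. The processor is \underline{active} if $b_i=1$ and \underline{idle} otherwise. Each active processor with $x_i\in X$ must output an index $j\in[k]$, thereby choosing bin $h_j(x_i)$. The resulting \underline{allocation} has \underline{load} at most $\ell$ if no bin is chosen by more than $\ell$ processors.

We prove our lower bound for the following machine, which is at least as strong as the DMM and the CRCW PRAM.

\begin{definition}
A \underline{selection machine} has $p\ge n$ processors. Write $\sigma_i^r$ for the state of processor $i$ after $r$ rounds. Initially $\sigma_i^0=x_i$ if $i\le n$ and $i$ is active, and $\sigma_i^0=\bot$ otherwise. A pair $(j,\tau)$ is \underline{true} after round $r$ if $\sigma_j^r=\tau$.

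In round $r+1$, processor $i$ chooses a linear order on all possible pairs $(j,\tau)$, as an arbitrary function of $i$, $r$, and $\sigma_i^r$. It receives the first true pair in this order and appends that pair to its state. Its output is an arbitrary function of $i$ and its final state.
\end{definition}

One round simulates one step of a Priority CRCW PRAM with unlimited memory, word size, and local computation. Indeed, a state determines all past writes of its processor. To read a cell, put first the pairs that have written to it, ordered by most recent write and then by priority. If the received pair has not written to the cell, then the cell still has its initial content. Randomized algorithms are handled by fixing their coins.

\section{The Algorithm: Orienting Edges by Weight}\label{sec:upper}

This section proves the following upper bound.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
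Let $N=n^{O(1)}$. There is a copy-based simulation that keeps three copies of each cell and has the following guarantee. For any sequence of $n^{O(1)}$ batches, with high probability every batch is served correctly in $O(\log\log\log n)$ steps.
\end{restatable}

The hash functions are drawn once, from Fact~\ref{fact:hash}, and we condition throughout on their being highly independent. Most of the work is to solve the allocation problem for two hash functions $h$ and $h'$.

\subsection{The Access Graph}

Fix a set of at most $n/128$ distinct addresses. Its \underline{access graph} is the bipartite multigraph on two copies of $[n]$ with an edge $(h(x),h'(x))$ for each address $x$. The \underline{cycle rank} of a connected multigraph is its number of edges, minus its number of vertices, plus one. The next lemma is a standard count of trees, as in \cite{KLM96,CMS00}, and is proved in Appendix~\ref{app}.

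\begin{restatable}{lemma}{lemgraph}\label{lem:graph}
Fix $\kappa,A\in\mathbb N$, and set $\gamma=\kappa+1$, $L=\lceil(\kappa+1)\log n\rceil$, and $s=\lceil(A+2)\lambda\rceil$. With probability $1-O(n^{-\kappa})$:
\begin{enumerate}
\item Every component of the access graph has fewer than $L$ vertices and cycle rank at most $\gamma$.
\item At most $n/\log^An$ edges lie in components with $s$ or more vertices.
\end{enumerate}
\end{restatable}

For the rest of the section we assume both conclusions, with $A$ a sufficiently large constant. Passing to a connected subgraph cannot increase cycle rank. Hence every subgraph on $v$ vertices has at most $(\gamma+1)v$ edges.

\subsection{Algorithm Definition and Basic Properties}

The algorithm assigns each edge to one of its endpoints in three phases.
\begin{enumerate}
\item \textbf{Peel.} Repeat the following $\lceil\log(s+\gamma)\rceil+1$ times. Every vertex with at most $4(\gamma+1)$ unassigned edges takes all of them. An edge claimed by both endpoints goes to the left one. Let $H$ be the graph of the edges that remain.
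\item \textbf{Weigh.} For each vertex $u$ of $H$, compute an estimate in $[\wt(u)/2,\wt(u)]$ of its \underline{weight}
\[
\wt(u)=\sum_{z}4^{-\dist_H(u,z)},
\]
where $z$ ranges over the component of $u$.
\item \textbf{Orient.} Assign each edge of $H$ to the endpoint with the smaller estimate, breaking ties arbitrarily.
\end{enumerate}

We first check that peeling disposes of almost every edge.

\begin{lemma}\label{lem:peel}
Phase 1 assigns at most $4(\gamma+1)$ edges to each vertex, and leaves at most $n/\log^An$ edges.
\end{lemma}
\begin{proof}
A vertex takes edges at most once, since it has no unassigned edges afterwards. Suppose that a component of the access graph has $m$ unassigned edges at the start of an iteration. At most $2m/(4(\gamma+1))$ of its vertices exceed the degree threshold. Only edges between two such vertices survive, and there are at most $m/2$ of these. A component with fewer than $s$ vertices starts with fewer than $s+\gamma$ edges, so it is peeled completely. Lemma~\ref{lem:graph} bounds the number of other edges.
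\end{proof}

The reason for our choice of weights is that a vertex cannot have many neighbors that are nearly as heavy as itself.

\begin{lemma}\label{lem:weight}
Phase 3 assigns at most $16(\gamma+1)$ edges to each vertex.
\end{lemma}
\begin{proof}
Suppose that $u$ receives $m$ edges, with other endpoints $v_1,\dots,v_m$ listed with multiplicity. The estimate at $v_i$ is at least the estimate at $u$, so $\wt(v_i)\ge\wt(u)/2$.

Fix a vertex $z$ in the component of $u$. If $\dist_H(v_i,z)\le\dist_H(u,z)$, then $z\ne u$ and a shortest path from $v_i$ to $z$ avoids $u$. Thus $v_i$ lies in the component of $H-u$ that contains $z$. By the bound on cycle rank, at most $\gamma+1$ edges join $u$ to that component.

For these at most $\gamma+1$ indices, $z$ contributes at most four times as much to $\wt(v_i)$ as it does to $\wt(u)$. For every other index it contributes exactly a quarter as much. Summing over $z$ gives
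\[
\frac m2\wt(u)\le\sum_{i=1}^m\wt(v_i)\le\Big(4(\gamma+1)+\frac m4\Big)\wt(u),
\]
and so $m\le16(\gamma+1)$.
\end{proof}

\subsection{Run-Time Analysis}

\begin{lemma}\label{lem:alloc}
Let at most $n$ distinct addresses be given, at most one per processor, independently of $h$ and $h'$. With high probability, a compact algorithm assigns each address $x$ to $h(x)$ or $h'(x)$, with load $O(1)$, in $O(\log\log\log n)$ time.
\end{lemma}
\begin{proof}
Split the processors into $128$ equal groups and run the three phases on each group in turn. Lemmas~\ref{lem:peel} and~\ref{lem:weight} bound the load, so it remains to implement the phases.

For Phase 1, give each vertex a cell. In each of $4(\gamma+1)$ substeps, the unassigned incident edges that have not yet won this cell write their names to it. Any edge that has still not won then raises a flag at the vertex. This tests the degree threshold in $O(1)$ time, so Phase 1 takes $O(\log\lambda)$ time. Phase 3 takes $O(1)$ time.

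For Phase 2, apply Fact~\ref{fact:compact} once to the edges of $H$. By Lemma~\ref{lem:peel}, we can then give each edge three \underline{teams}, each with $\log^An$ processors and cells. The edge keeps one team and offers one to each endpoint. Each vertex of $H$ accepts one offer by a concurrent write to its cell.

A vertex stores sets of at most $L+\gamma$ items in a \underline{table} with $(\kappa+2)\log n$ rows and $2(L+\gamma)$ columns. To fill an empty table, write each item to a random position in every row, in parallel. An item is alone in its position in a given row with probability at least $1/2$. It is therefore missing from the table with probability at most $n^{-\kappa-2}$. We insert at most $n\polylog n$ items in total, so we may assume that none is ever missing.

We maintain the following invariant. After $j$ doublings, the distinct entries in the table of $u$ are the pairs $(z,\dist_H(u,z))$ with $\dist_H(u,z)\le2^j$. To start, $u$ inserts $(u,0)$, and each edge $uv$ inserts $(v,1)$ at $u$ and $(u,1)$ at $v$.

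To double, the team of $u$ forms $(z,d+d')$ for every entry $(v,d)$ of its own table and every entry $(z,d')$ of the table of $v$. It compares all pairs among these $O(\log^4n)$ candidates and keeps, for each $z$, one candidate of least distance. It inserts the survivors into a fresh table. This takes $O(1)$ time with $O(\log^8n)$ processors.

Stop at radius $R$, the least power of two with $4^R\ge4L$. This takes $O(\log\lambda)$ doublings, and $4^R\le(4L)^2$. The vertices beyond distance $R$ contribute at most $L4^{-R}\le1/4\le\wt(u)/4$ to $\wt(u)$. For each distinct entry $(z,d)$, the team writes $4^{R-d}$ ones into a separate block of $4^R$ bits. It applies Fact~\ref{fact:count} to the resulting $O(\log^4n)$ bits and divides by $4^R$. The answer lies in $[\frac9{16}\wt(u),\wt(u)]$, as required. If $A$ is large enough, a team can perform all of these operations.

The total time is $O(\log\lambda+\log^*n)=O(\log\log\log n)$.
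\end{proof}

The theorem now follows from the majority method of \cite{UW87,DM93}.

\thmupper*
\begin{proof}
Draw independent hash functions $h_1,h_2,h_3$, and keep the $j$th copy of address $x$, with a timestamp, in module $h_j(x)$. Process the reads of a batch first and then its writes, each as follows.

Use Fact~\ref{fact:perfect} to give each requested address a scratch cell, and elect one of its requesters by a concurrent write. The elected processors run Lemma~\ref{lem:alloc} once for each of the three pairs of hash functions. The indices chosen for an address meet every two-element subset of $\{1,2,3\}$, so at least two of its copies are chosen. Each module holds $O(1)$ chosen copies. Hence all of them can be accessed in $O(1)$ steps, by taking the three indices in turn and repeating each request until it is served.

A write stores its value and the batch number in its chosen copies. A read takes the chosen copy with the latest timestamp, and posts its value in the scratch cell for the other requesters. Any two majorities of the three copies intersect, so this value is correct. A union bound over the batches finishes the proof.
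\end{proof}

\section{The Lower Bound: Planting a Forest}\label{sec:lower}

We now show that no layout makes the allocation problem substantially easier.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Let $N\le n^{\log n}$, let $n\le p\le n2^{\sqrt{\log n}}$, and let $1\le k,\ell\le\lambda^{1/10}$. Fix any $k$-choice layout into $p$ bins, and any algorithm that runs for at most $\frac1{10}\log\lambda$ rounds on a $p$-processor selection machine. On a random batch, the algorithm produces an allocation of load at most $\ell$ with probability $o(1)$. The $o(1)$ bound depends only on $n$.
\end{restatable}

The algorithm may depend on the layout. We may assume that it runs for exactly $t$ rounds and that every processor always outputs an index, where we set
\[
t=\Big\lfloor\frac{\log\lambda}{10}\Big\rfloor,\qquad a=\big\lfloor2^{\lambda^{1/5}}\big\rfloor,\qquad Z=2^{\sqrt{\log n}}.
\]
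The number $a=(\log n)^{o(1)}$ will bound the size of the planted forest, and $Z$ will absorb various small losses.

\subsection{Regularizing the Layout}

For nonempty $J\subseteq[k]$, partition any subset of $X$ into \underline{$J$-classes}: two addresses are in the same class if they agree under $h_j$ for every $j\in J$. Our first step is a standard cleaning argument (compare \cite{ANSTV07}) that makes the class sizes nearly uniform.

\begin{lemma}\label{lem:regular}
There are a set $X'\subseteq X$ with $|X'|\ge N/Z$ and numbers $d_J$ such that every $J$-class of $X'$ has size in $[d_J/Z,d_J]$. Moreover, $d_{J'}\le d_J$ whenever $J\subseteq J'$.
\end{lemma}
\begin{proof}
The profile of $x\in X$ lists, for each $J$, the size of its $J$-class in $X$ rounded up to a power of two. There are at most $P=(\log N+2)^{2^k}$ profiles. Since $\log P=(\log n)^{o(1)}$, we have $2^{k+3}P\le Z$. Let $(d_J)$ be the most common profile. It is monotone as claimed, and at least $N/(2P)\ge2^{k+2}N/Z$ addresses have it.

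Starting from these addresses, repeatedly delete any nonempty $J$-class of the current set that has fewer than $d_J/Z$ elements. Each initial $J$-class lies in its own $J$-class of $X$, which has size in $(d_J/2,d_J]$. There are thus at most $2N/d_J$ initial $J$-classes, and each is deleted at most once. In total we delete at most $2^k\cdot2N/Z$ addresses. Let $X'$ be the set that remains.
\end{proof}

From now on, all classes are classes of $X'$, and $C_J(x)$ is the $J$-class of $x$. A layout may have coordinates that nearly determine one another. The next lemma gathers such coordinates into groups, at a scale where ``nearly determined'' and ``far from determined'' are well separated.

\begin{lemma}\label{lem:types}
There are a number $B\ge Z$ and a family of at most $k$ distinct nonempty subsets of $[k]$, called \underline{types}, whose union is $[k]$ and which have the following properties. Put $W=B^{k+4}$ and $\Gamma=B^{a^3}$. Then $\Gamma=n^{o(1)}$, and every type $J$ satisfies
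\begin{equation}\label{eq:types}
\frac{Z^2}{d_J}\le\frac{Wn}N\qquad\text{and}\qquad d_{J'}\le\frac{d_J}\Gamma\quad\text{for all }J'\supsetneq J.
\end{equation}
\end{lemma}
\begin{proof}
For each $j\in[k]$, build a chain $\{j\}=I_1\subset I_2\subset\dots\subset I_k=[k]$, each time adding the element that makes $d_{I_{i+1}}$ as large as possible. Together the chains have fewer than $k^2$ ratios $d_{I_i}/d_{I_{i+1}}$. Let $B_m=Z^{a^{3m}}$. For some $0\le m<k^2$, the interval $(B_m,B_{m+1}]$ contains none of the ratios. Take $B=B_m$, so that $\Gamma=B_{m+1}$. Then
\[
\log\Gamma\le a^{3k^2}\sqrt{\log n}\le2^{3\lambda^{2/5}}\sqrt{\log n}=o(\log n).
\]

Stop each chain at its first set whose next ratio exceeds $B$, or at $[k]$ if there is no such set. The types are the distinct sets at which the chains stop. A ratio that exceeds $B$ also exceeds $\Gamma$. The greedy choice and the monotonicity of $d$ therefore give the second inequality in \eqref{eq:types}.

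For the first inequality, $X'$ has at most $p\le nZ$ classes for the set $\{j\}$, so $d_{\{j\}}\ge N/(nZ^2)$. Each step of the chain before it stops loses a factor of at most $B$. Hence $d_J\ge N/(nZ^2B^k)$, and $Z^4B^k\le W$.
\end{proof}

We will also use $Q=B^{a^2}$. For large $n$, it satisfies
\begin{equation}\label{eq:Q}
Z(4WZ)^a\le B^{(k+6)a+1}\le Q\qquad\text{and}\qquad\Gamma=Q^a.
\end{equation}

\subsection{The Planted Forest}

Let $\Delta=2k\ell$. We build a \underline{tree} of cliques, whose nodes will stand for requests. For each type $J$, the root has $\Delta-1$ children, which together with the root form a clique of type $J$. Every other node of depth less than $3^t$ starts one such clique for each type, except the type of the clique that it shares with its parent. Two nodes are adjacent if they share a clique, and distances and connectivity refer to this adjacency.

The \underline{forest} $F$ consists of $\lceil\lambda\rceil$ disjoint trees. Since $3^t\le\lambda^{0.16}$,
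\[
|F|\le\lceil\lambda\rceil(k\Delta)^{3^t+1}=2^{O(\lambda^{0.16}\log\lambda)}\le a.
\]

Each node $u$ receives a random \underline{label} $z_u\in X'$. Roots receive independent uniform labels. A child of $v$ in a clique of type $J$ receives an independent uniform element of $C_J(z_v)$.

\begin{lemma}\label{lem:reroot}
The labels of a tree have the same joint distribution if they are generated outward from any other node in place of the root.
\end{lemma}
\begin{proof}
Whatever the starting node, a labeling is possible exactly when the labels of each clique $K$ lie in a single class $C_K$ of the type of $K$. Its probability is then $|X'|^{-1}\prod_K|C_K|^{-(\Delta-1)}$.
\end{proof}

The next lemma is the purpose of the types. It says that the labels of a disconnected set are much less predictable than our bound for a general set.

\begin{lemma}\label{lem:density}
Let $S\subseteq F$ have size $s\ge1$. Every assignment of labels to $S$ has probability at most
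\[
\frac1n\Big(\frac{Wn}N\Big)^s.
\]
If $S$ is disconnected, this bound can be divided by $\Gamma$.
\end{lemma}
\begin{proof}
Fix target labels $\zeta_u\in X'$ for $u\in S$. First suppose that $S$ lies in one tree. By Lemma~\ref{lem:reroot}, we may root that tree at a node of $S$ and reveal all of its labels in breadth-first order. The root meets its target with probability at most $Z/N\le\frac1n\cdot\frac{Wn}N$. Given all earlier labels, any other node of $S$ meets its target with probability at most $Z/d_J\le Wn/N$, where $J$ is the type joining it to its parent. Multiplying gives the first bound.

If $S$ is disconnected, some non-root $u\in S$ has a parent $v\notin S$. Then $v$ is not the root, so it has a parent $v'$. Let $J$ be the type joining $u$ to $v$, and let $J'\ne J$ be the type joining $v$ to $v'$. For $u$ to meet its target, $z_v$ must lie in $C_J(\zeta_u)\cap C_{J'}(z_{v'})$, which is either empty or a $(J\cup J')$-class. Given the labels before $v$, this has probability at most $Zd_{J\cup J'}/d_{J'}$. The nodes $v$ and $u$ therefore together contribute a factor of at most
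\[
\frac{Z^2d_{J\cup J'}}{d_Jd_{J'}}\le\frac1\Gamma\cdot\frac{Wn}N.
\]
Here we used \eqref{eq:types} and the fact that $J\cup J'$ strictly contains at least one of $J$ and $J'$.

Finally, suppose that $S$ meets several trees. Applying the first bound to each tree independently gives at least one extra factor of $1/n\le1/\Gamma$.
\end{proof}

We now define the \underline{planted experiment}. Draw the labels and an independent uniform injection $\varphi:F\to[n]$. Give processor $\varphi(u)$ the address $z_u$, and give all other processors in $[n]$ independent uniform addresses and bits. For $y\in\{0,1\}^F$, let $\mathcal B(y)$ be the batch in which each $\varphi(u)$ has bit $y_u$. Activating the whole forest gives the batch $\mathcal B(\mathbf1)$, which is almost a random batch.

\begin{lemma}\label{lem:tv}
The total variation distance between $\mathcal B(\mathbf1)$ and a random batch is at most $\sqrt{Q/n}=o(1)$.
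\end{lemma}
\begin{proof}
Let $\Lambda_\varphi$ be the density of $\mathcal B(\mathbf1)$, given $\varphi$, with respect to a random batch. The overall density is $\Lambda=\E_\varphi\Lambda_\varphi$. For two injections $\varphi$ and $\varphi'$, let $S=\{u:\varphi(u)\in\varphi'(F)\}$ and $s=|S|$.

The function $\Lambda_{\varphi'}$ has mean one and depends only on the inputs of $\varphi'(F)$. Averaging $\Lambda_\varphi$ over all other inputs leaves the marginal density of the inputs of $\varphi(S)$. This marginal density is $1$ if $S$ is empty. Otherwise, by Lemma~\ref{lem:density}, it is at most $(2N)^s\cdot\frac1n(Wn/N)^s=(2Wn)^s/n$. The same bounds therefore hold for $\E[\Lambda_\varphi\Lambda_{\varphi'}]$.

For independent $\varphi$ and $\varphi'$, a given set $S$ arises with probability at most $(a/n)^s$. Using $a\le Z$ and \eqref{eq:Q},
\[
\E[\Lambda^2]\le1+\frac{2^a(2Wa)^a}n\le1+\frac Qn.
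\]
By Cauchy--Schwarz, $\E|\Lambda-1|\le\sqrt{Q/n}$.
\end{proof}

\subsection{Locality on the Planted Forest}

In one round, a processor can be influenced by all $p$ processors. To break this influence into manageable parts, we consider what it would receive if only some of them took part.

\begin{definition}
Fix a processor $i$, a round number $0\le r<t$, and sets $H,H'\subseteq[p]$. The corresponding \underline{view} consists of $\sigma_i^r$, the first true pair $(j,\tau)$ with $j\in H$, and the first true pair with $j\in H'$. Both pairs are taken in the order that $i$ chooses for round $r+1$, and an empty set gives $\bot$. Each final state $\sigma_i^t$ also counts as a view.
\end{definition}

Views are computed by shallow circuits, so they have low sensitivity. We derive the following form of this statement from the switching lemma in Appendix~\ref{app}.

\begin{restatable}{lemma}{lemsens}\label{lem:sens}
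Fix the addresses $x_1,\dots,x_n$, a view $g$, and an integer $1\le s\le a$. Choose a uniform set $I\subseteq[n]$ of size $s$, and fix the bits $b_i$ with $i\notin I$ uniformly at random. The probability that $g$, as a function of the remaining $s$ bits, depends on all of them is at most $(Z/n)^s$.
\end{restatable}

Given an outcome of the planted experiment, any function $g$ of the initial states becomes a function of $y$, by evaluating it on $\mathcal B(y)$. Let $\Rel(g)\subseteq F$ be the set of nodes $u$ such that this function depends on $y_u$.

\begin{lemma}\label{lem:rel}
For each fixed view $g$, the set $\Rel(g)$ is nonempty with probability at most $Q/p$, and is disconnected with probability at most $Q/(p\Gamma)$. Here the empty set counts as connected.
\end{lemma}
\begin{proof}
Fix $S\subseteq F$ of size $s\ge1$. If $\Rel(g)=S$, then $g$ still depends on all bits of $S$ after we set $y_u=0$ for every $u\notin S$. The addresses of the processors in $\varphi(F\setminus S)$ then have no effect, so we may replace them by fresh uniform addresses.

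For each fixed $\varphi$, consider the resulting distribution of all $n$ addresses and of the bits outside $\varphi(S)$. By Lemma~\ref{lem:density}, its density with respect to the uniform distribution is at most $2^a(Wn)^s/n$, where $2^a$ accounts for the bits that were set to zero. The set $\varphi(S)$ is a uniform $s$-subset of $[n]$. Changing to the uniform distribution and applying Lemma~\ref{lem:sens}, we get
\[
\Pr[\Rel(g)=S]\le\frac{2^a(Wn)^s}n\Big(\frac Zn\Big)^s\le\frac{(2WZ)^a}n.
\]
For disconnected $S$, Lemma~\ref{lem:density} gives an extra factor of $1/\Gamma$. Now sum over the at most $2^a$ sets $S$, and use $p\le nZ$ and \eqref{eq:Q}.
\end{proof}

We can now prove that the algorithm is local on the forest. Diameters below are measured in $F$, and nodes of different trees are at infinite distance.

\begin{lemma}\label{lem:local}
With probability at least $1-3/Q$, the set $\Rel(\sigma_i^t)$ has diameter at most $3^t-1$ for every processor $i$.
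\end{lemma}
\begin{proof}
Call a processor $i$ \underline{affected} if $\Rel(\sigma_i^t)$ is nonempty. States contain their own history, so no state of an unaffected processor depends on $y$. For the analysis, give each processor an independent uniform color from a set of $\lceil Q^5\rceil$ colors. We exclude three events.
\begin{enumerate}
\item More than $Q^2$ processors are affected. By Lemma~\ref{lem:rel} and Markov's inequality, this has probability at most $1/Q$.
\item At most $Q^2$ processors are affected, but two of them share a color. This has probability at most $Q^4/Q^5=1/Q$.
\item Some view whose sets $H,H'$ are color classes has a disconnected set $\Rel$. The coloring is independent of the planted experiment, so Lemma~\ref{lem:rel} applies to each of these at most $4tpQ^{10}$ views. The total probability is at most $4tQ^{11}/\Gamma\le1/Q$.
\end{enumerate}
Suppose that none of these events occurs. We show by induction on $r$ that every $\Rel(\sigma_i^r)$ has diameter at most $3^r-1$. For $r=0$, the set contains at most one node.

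For the inductive step, let $u\in\Rel(\sigma_i^{r+1})$. We claim that for some color $c(u)$, the tuple
\[
\big(\sigma_i^r,\ \text{the first true pair whose processor has color }c(u)\big)
\]
depends on $y_u$. Take $y$ and $y'$ that differ only at $u$ and give different values of $\sigma_i^{r+1}$. If they give different values of $\sigma_i^r$, any color works. Otherwise, $i$ chooses the same order in both runs but receives different pairs. Let $(j,\tau)$ be the earlier of these two pairs. It is the first true pair in one run and is false in the other, so the color of $j$ works.

Now let $u,v\in\Rel(\sigma_i^{r+1})$, and let $g$ be the view defined by $i$, $r$, and the color classes of $c(u)$ and $c(v)$. The set $\Rel(g)$ contains $u$ and $v$, and it is connected. The view $g$ is determined by $\sigma_i^r$ and the states $\sigma_j^r$ in the two color classes, and each class has at most one affected processor. By induction, $\Rel(g)$ is covered by three sets of diameter at most $3^r-1$.

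Take a path from $u$ to $v$ inside $\Rel(g)$. From the current node, jump to the last node of the path that lies in the same covering set, and then, unless it is $v$, follow one edge of the path. Repeating this uses each covering set at most once. Hence
\[
\dist_F(u,v)\le3(3^r-1)+2=3^{r+1}-1.\qedhere
\]
\end{proof}

\subsection{Proving Theorem~\ref{thm:lower}}

Call a node \underline{central} if it has depth at most one. For a central node $u$, let $U_u$ be the ball of radius $3^t-1$ around $u$. Its \underline{local output} $\operatorname{out}(u)\in[k]$ is the output of processor $\varphi(u)$ on $\mathcal B(y)$, where $y$ is the indicator vector of $U_u$. By symmetry, the local outputs cannot steer requests away from the bins of a root.

\begin{lemma}\label{lem:overload}
With probability at least $1-e^{-\lambda/(2k)}$, some bin equals $h_{\operatorname{out}(u)}(z_u)$ for more than $\ell$ central nodes $u$.
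\end{lemma}
\begin{proof}
Condition on the set $\varphi(T)$ for each tree $T$, and on the inputs of all processors outside $\varphi(F)$. What remains random in each tree $T$ is its labeling and a uniform bijection $T\to\varphi(T)$. These are all independent.

In the run that defines $\operatorname{out}(u)$, every planted processor outside $\varphi(U_u)$ is idle. Thus $\operatorname{out}(u)$ is a fixed function of $\varphi(u)$ and the set $\{(\varphi(v),z_v):v\in U_u\}$. In particular, the local outputs of different trees are independent.

Fix one tree. Every node of depth less than $3^t$ lies in exactly one clique of each type. The balls $U_u$ around central nodes are therefore isomorphic, by maps that preserve centers and types. By Lemma~\ref{lem:reroot}, these maps also preserve the joint distribution of the pairs $(\varphi(v),z_v)$. So $\operatorname{out}(u)$ has the same distribution for all central nodes $u$ of the tree.

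For each $j\in[k]$, fix a type $J(j)$ that contains $j$. Let $K_J$ be the clique of type $J$ at the root, and define
\[
Y=\sum_{\text{types }J}\big|\{u\in K_J:J(\operatorname{out}(u))=J\}\big|.
\]
The probabilities $\Pr[J(\operatorname{out}(u))=J]$ do not depend on $u$, and they sum to one over $J$. Hence $\E[Y]=\Delta$. Since $Y\le k\Delta$ and $k\ell=\Delta/2$, it follows that $\Pr[Y>k\ell]\ge1/(2k)$.

No node is counted twice in $Y$. A node counted in $K_J$ outputs an index in $J$, and its label agrees with the root's label under every $h_j$ with $j\in J$. All counted nodes therefore choose among the at most $k$ bins of the root's label. If $Y>k\ell$, one of these bins is chosen more than $\ell$ times. The probability that this happens in none of the trees is at most $(1-1/(2k))^{\lambda}$.
\end{proof}

\thmlower*
\begin{proof}
Run the algorithm on $\mathcal B(\mathbf1)$. The final state of $\varphi(u)$ records whether that processor is active, so $u\in\Rel(\sigma^t_{\varphi(u)})$. In the event of Lemma~\ref{lem:local}, we thus have $\Rel(\sigma^t_{\varphi(u)})\subseteq U_u$ for every central $u$. The actual output of $\varphi(u)$ is then $\operatorname{out}(u)$.

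By Lemma~\ref{lem:overload}, the load on $\mathcal B(\mathbf1)$ is at most $\ell$ with probability at most $3/Q+e^{-\lambda/(2k)}$. By Lemma~\ref{lem:tv}, the corresponding probability on a random batch is at most
\[
\frac3Z+e^{-\lambda^{0.9}/2}+n^{-1/2+o(1)}=o(1).\qedhere
\]
\end{proof}

\section{Amortized Delay}\label{sec:delay}

A simulation can change its layout over time, and it can give some cells many more copies than others. But making copies takes time, so a fast simulation has only a few copies of most cells. Because Theorem~\ref{thm:lower} holds for every layout, we can apply it afresh to each batch.

\begin{theorem}\label{thm:delay}
Let $N\ge n^3$. There is a distribution on sequences of $2n^2$ batches, each with pairwise distinct addresses, on which every copy-based simulation takes $\Omega(n^2\log\log\log n)$ steps with probability $1-o(1)$. In particular, its expected amortized delay is $\Omega(\log\log\log n)$.
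\end{theorem}
\begin{proof}
We use only $n^3$ addresses, so assume $N=n^3$. The first $n^2$ batches write a separate token to every address. The last $n^2$ are independent random batches of reads, each conditioned on $x_1,\dots,x_n$ being distinct. The conditioning event has probability at least $1-1/n$. We let each module serve its lowest-numbered requester.

Call the $2n$ processors and modules \underline{agents}, and put $t'=\lfloor(\log\lambda)/20\rfloor$. Call a read batch \underline{cheap} if it starts within the first $n^2\log\lambda$ steps and is answered within $t'$ steps. We claim that each read batch is cheap with probability $o(1)$.

Fix the coins of the simulation and all earlier batches, and suppose that at most $n^2\log\lambda$ steps have elapsed. Each token starts with one holder, and each agent receives at most one token per step. So the number of pairs consisting of a token and an agent that holds it is at most $N(1+2\log\lambda)$. Let $k=\lceil2+4\log\lambda\rceil$, and let $X$ be the set of addresses whose token has at most $k$ holders. Then $|X|\ge N/2$. For $x\in X$, list the holders as $h_1(x),\dots,h_k(x)$, padding the list arbitrarily. This is a $k$-choice layout into $p=2n$ bins, and it is fixed before the batch is drawn.

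Mark every existing copy of a token with the name of its current holder, and let duplicates inherit the mark. A selection machine with one processor per agent reproduces a DMM step, including the marks, in two rounds. In the first, each module learns the state of its lowest-numbered requester. In the second, each processor learns the state of the module that it contacted. The fixed configuration at the start of the batch is built into the algorithm. After $2t'$ rounds, a processor that requested $x\in X$ and holds its token outputs an index $j$ such that $h_j(x)$ is the mark on its copy.

Suppose that the batch has been answered. If a copy marked $v$ has reached an agent other than $v$, then $v$ sent that token during one of the $t'$ steps. An agent sends at most one token per step, and it has at most one read of its own. Since the requested tokens are distinct, the outputs form an allocation of load at most $\ell=t'+1$. For large $n$ we have $k,\ell\le\lambda^{1/10}$, so Theorem~\ref{thm:lower} bounds the probability of this event by $o(1)/(1-1/n)=o(1)$. This proves the claim.

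By Markov's inequality, with probability $1-o(1)$ fewer than half of the read batches are cheap. In that case, either the simulation runs for more than $n^2\log\lambda$ steps, or at least $n^2/2$ batches take more than $t'$ steps each.
\end{proof}

\section{Comparison to Perfect Hashing}\label{sec:cuckoo}

A bucketized cuckoo hash table stores each key $x$ in one of the buckets $h_1(x),\dots,h_k(x)$, each of capacity $\ell$. Like a perfect hash table, it supports constant-time lookups in linear space. A perfect hash table can be built in $O(\log^*n)$ parallel time \cite{BH91,GMV91}. Our bounds show that cuckoo hash tables are strictly harder to build.

\begin{corollary}
Consider storing at most $n$ distinct keys from $[n^3]$ in a cuckoo hash table with $O(n)$ buckets, using $O(n)$ processors. Suppose that the hash functions are chosen independently of the keys.
\begin{enumerate}
\item For $k=2$, with $n$ buckets of a sufficiently large constant capacity, an Arbitrary CRCW PRAM can build the table in $O(\log\log\log n)$ time and $O(n)$ space with high probability.
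\item For any constants $k$ and $\ell$ and any joint distribution of the hash functions, building the table with success probability bounded away from zero takes $\Omega(\log\log\log n)$ time. This holds even on a Priority CRCW PRAM with unlimited memory, word size, and local computation.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, apply Lemma~\ref{lem:alloc}. The keys assigned to a bucket then take its slots in $O(1)$ rounds of concurrent writes.

For the second part, fix the hash functions and the coins, and take the keys to be the active addresses of a random batch. These are distinct with probability $1-o(1)$. Once the table is built, each key can find its bucket in $O(k\ell)=O(1)$ further steps. This gives an allocation of load at most $\ell$, so Theorem~\ref{thm:lower} applies through the emulation in Section~\ref{sec:machine}.
\end{proof}

\appendix
\section{Appendix}\label{app}

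\lemgraph*
\begin{proof}
Every configuration counted below involves at most $\log^3n$ addresses, so their hash values are independent. To count trees on $v$ vertices, choose the vertices, a tree on them, and a distinct address for each edge. The expected number of such trees is at most
\[
\binom{2n}v v^{v-2}\Big(\frac{n/128}{n^2}\Big)^{v-1}\le128n\Big(\frac{2e}{128}\Big)^v\le128n\cdot16^{-v}=:\mu_v.
\]
A component with at least $L$ vertices therefore exists with probability at most $\mu_L=O(n^{-\kappa})$. A component on $v<L$ vertices with cycle rank above $\gamma$ contains a spanning tree and $\gamma+1$ further edges. The expected number of these configurations is at most
\[
\sum_{v<L}\mu_v(v^2/n)^{\gamma+1}=O\big(n(L^2/n)^{\kappa+2}\big)=O(n^{-\kappa}).
\]
This proves the first statement.

Let $Y$ be the number of components with at least $s$ vertices, and let $j=\kappa\log n$. Counting ordered $j$-tuples of vertex-disjoint $s$-vertex trees in the same way gives
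\[
\E[Y(Y-1)\cdots(Y-j+1)]\le\mu_s^j.
\]
By Markov's inequality, $\Pr[Y\ge2\mu_s+j]\le2^{-j}=n^{-\kappa}$. Outside the failure events, these components have at most $(2\mu_s+j)(L+\gamma)\le n/\log^An$ edges.
\end{proof}

\lemsens*
\begin{proof}
We first express $g$ as a circuit in the bits $b_1,\dots,b_n$. Let $M_r$ be the number of pairs that are true after round $r$ for at least one setting of the bits. Since the addresses are fixed, $M_0\le2p$. A pair after round $r+1$ is determined by the processor's previous pair and the pair that it received, so $M_{r+1}\le M_r^2$. Thus $M_r\le M:=(2p)^{2^t}$ for all $r\le t$.

The indicator that an initial pair is true is a literal or a constant. A pair is true after round $r+1$ exactly when the two pairs that determine it are true after round $r$, and all pairs that precede the received one in the chosen order are false. This is a single AND of earlier indicators and their negations. In the same way, each of the at most $(M+1)^3$ values of a view has an indicator that is a single AND.

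Number the values of $g$ in binary. Each output bit is then an OR of indicators. We obtain a circuit with at most $M^4$ gates, at most $t+1$ levels of AND and OR gates, and at most $4\log M$ outputs. Let $w=\log^2n$. Since $\log M=O(\lambda^{1/10}\log n)$ and $a=(\log n)^{o(1)}$, there are at most $w$ outputs, and $M^42^{-w}\le n^{-a}$.

Apply $t+1$ successive restrictions, each with parameter $1/(2c_0w)$. An AND or OR of decision trees of depth at most $w$ is a CNF or DNF of width at most $w$. We can therefore apply Fact~\ref{fact:switch} level by level. Except with probability $M^42^{-w}\le n^{-a}$, every output ends up with decision-tree depth at most $w$.

Apply one more restriction, with parameter $2^{-a-1}/(c_0w)$. If the earlier stages succeeded, the final decision-tree depth $D$ of an output satisfies $\Pr[D\ge d]\le2^{-(a+1)d}$, and hence $\E[2^{sD}]\le2$. That output depends on at most $2^D$ variables. Let $Y$ be the number of variables on which the restricted $g$ depends. By convexity over the at most $w$ outputs, and using $Y\le n$ if an earlier stage failed,
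\[
\E[Y^s]\le2w^s+n^s\cdot n^{-a}\le3w^s.
\]

Together, the restrictions form one $q$-restriction with $q=(2c_0w)^{-(t+1)}\cdot2^{-a-1}/(c_0w)$. Let $\pi$ be the probability in the lemma. Count the $s$-sets $I$ of free variables such that $g$ depends on all of $I$ once the other free variables are also fixed uniformly. The expected count is $\binom nsq^s\pi$. Every counted set consists of variables on which the restricted $g$ depends, so the count is at most $Y^s$. Since $\binom ns\ge(n/s)^s$, we conclude that
\[
\pi\le\Big(\frac{3wa}{qn}\Big)^s.
\]
Finally, $\log(3wa/q)=O(a+t\lambda)=o(\sqrt{\log n})$, so $3wa/q\le Z$.
\end{proof}

\end{document}
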